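\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\title{Online Correlated Selection with Feedback}
\author{Claude}
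\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a $(1-\frac1e-\frac{\ln k}{k})$-competitive algorithm for edge-weighted online
bipartite matching with free disposal, on inputs in which every online vertex occurs at
least $k$ times. Offline vertices have unit capacity, and the weights and arrival order
are arbitrary. No algorithm can exceed $1-\frac1e$ on these inputs, so the ratio is
asymptotically optimal. To our knowledge, the best earlier guarantee for them was the
general ratio $0.6$ of Farhadi and Hajiaghayi, which followed the $0.5368$ of Blanc and
Charikar. Our ratio is above $0.602$ for $k\ge120$ and above $0.62$ for $k\ge500$.
We do not improve the ratio $0.6$ on unrestricted inputs.

The result comes from a new multiway online correlated selection (OCS), the
\emph{relay}, in which each element reacts to its actual past wins. Even so, the chances
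that an element gets to win are exactly independent across time. The negative
correlation of the relay becomes perfect as the number of candidates per step grows.
\end{abstract}

\section{Introduction}

In online bipartite matching, one side of a graph is known in advance. The other side
arrives one vertex at a time, and each arrival must be assigned at once. The optimal
competitive ratio is $1-1/e$ for unweighted graphs \cite{KVV90}, and also when the
weights belong to the offline vertices \cite{AGKM11}.

With weights on the edges, the standard model allows \emph{free disposal}
\cite{FKMMP09}: an offline vertex may receive many arrivals and keeps the heaviest.
Here the optimal ratio is unknown. Fahrbach, Huang, Tao and Zadimoghaddam
\cite{FHTZ20} were the first to beat the greedy ratio of $1/2$, using a rounding
subroutine called \emph{online correlated selection} (OCS). Blanc and Charikar
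\cite{BC21} let the subroutine choose among many candidates and reached $0.5368$.
Two recent works reached about $0.556$ \cite{FH26,HPYZ26}, and the revised version of
\cite{FH26} gives $0.6$. The best upper bound is still $1-1/e\approx0.632$.

The usual way to close this gap is to assume that offline vertices have large
capacities \cite{FKMMP09}. The problem is then essentially fractional, and a
deterministic algorithm approaches $1-1/e$. In this work we keep the capacities equal
to one and assume repetition on the \emph{online} side. In advertising terms, each
advertiser wants a single impression, but each type of impression appears at least $k$
times. The problem stays integral under this assumption, and deterministic algorithms
still cannot beat $1/2$. We show that the optimal randomized ratio lies between
$1-1/e-(\ln k)/k$ and $1-1/e$.

The theorem one would most like is the ratio $1-1/e$ on \emph{all} inputs. We fall
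short of it. We neither prove nor refute it, and we do not improve the worst-case
ratio of \cite{FH26} or \cite{BC21} on unrestricted inputs.
Section~\ref{sec:negative-overview} explains where our method stops.

\subsection{Related Work}

Two-way and three-way OCSes were developed further by Gao et al.\ \cite{GHHNYZ21} and
by Shin and An \cite{SA21}. The primal-dual analysis that treats each weight level
separately is due to Devanur, Huang, Korula, Mirrokni and Yan \cite{DHKMY16}. We use
it, as do \cite{FHTZ20,BC21}.

Fractional matchings with small entries can be rounded online with little loss when
each offline vertex has total mass at most one \cite{CW18,BSVW24}. With free disposal
the total mass at a vertex is unbounded, and the vertex has to win repeatedly, at the
right intervals. For AdWords with general bids, the optimal ratio is now known to be
strictly below $1-1/e$ \cite{PZ26}.

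\subsection{Problem definition: Edge-weighted matching with repeated arrivals}

A finite set $L$ of offline vertices is given. Online vertices $j=1,\dots,n$ arrive in
order, and $j$ reveals a weight $w_{ij}\ge0$ for each $i\in L$. The algorithm then
assigns $j$ to one offline vertex or discards it. Its objective $\ALG$ is the sum, over
$i\in L$, of the largest weight assigned to $i$. The input is fixed before the
algorithm draws its random bits. We write $\OPT$ for the weight of a maximum matching.
An algorithm is $\Gamma$-competitive on a class of inputs if
$\E[\ALG]\ge\Gamma\cdot\OPT$ on each of them.

\begin{definition}[Repeated inputs]
An input is \emph{$k$-repeated} if every weight vector $(w_{ij})_{i\in L}$ that occurs
in it occurs at least $k$ times. The copies may be anywhere in the arrival order.
\end{definition}

Our guarantee holds on every input against the following benchmark.

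\begin{definition}[Spread optimum]
$\OPT_k$ is the maximum of $\sum_{i,j}w_{ij}x_{ij}$ over all $x$ satisfying
\[
\sum_j x_{ij}\le1\quad\text{for all }i,\qquad
\sum_i x_{ij}\le1\quad\text{for all }j,\qquad
0\le x_{ij}\le\frac1k\quad\text{for all }i,j.
\]
\end{definition}

\section{Selection with feedback: Motivation and application}
\label{sec:motivation}

As in \cite{BC21}, our algorithm has two parts. A deterministic part names a set $A_j$
of $k$ distinct offline candidates for each arrival $j$. A randomized part selects a
winner from $A_j$, each candidate with probability $1/k$.

\subsection{What can feedback achieve?}

Ideally, an element would win exactly once in every $k$ consecutive appearances. It
would then lose $t$ appearances in a row with probability $(1-t/k)_+$, where
$(z)_+=\max(z,0)$. Blanc and Charikar observed that this \emph{perfect} negative
correlation corresponds to the ratio $1-1/e$. In their six-way OCS, the bound on the
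probability of losing six appearances in a row is $0.26$.

In the selectors of \cite{BC21,HPYZ26}, each element generates its scores without
learning whether it won. This keeps different elements independent, but an element
that was unlucky cannot try again. The natural remedy is \emph{feedback}, meaning that
an element stays eager until it actually wins. The difficulty is that a win by $i$
changes the states of its competitors. That changes the competition which $i$ meets
later, in a way that depends on the whole input.

The relay uses feedback and avoids this difficulty. Its negative correlation is
asymptotically perfect. Below, $H_k=1+\frac12+\dots+\frac1k$.

\begin{theorem}[Nearly perfect selection]\label{thm:ocs}
For every $k\ge2$ there is an online algorithm that receives sets $A_1,A_2,\dots$ of
$k$ distinct elements and selects one element of each set, with the following
guarantees. Each element of $A_j$ is selected with probability $1/k$. For every
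element $i$ and every interval of steps in which $i$ appears $t$ times,
\[
\Pr[i\text{ is not selected in the interval}]\le
\Big(1-\frac tk\Big)_++2\sqrt{\frac{H_k}{k}}.
\]
\end{theorem}

Theorem~\ref{thm:ocs} concerns one interval at a time, whereas the OCS definition of
\cite{BC21} also asks for a product bound over several intervals. So we do not use
their reduction. We let the relay see the edge weights and analyze it directly.

\subsection{Application to matching}

For $k\ge2$, define
\begin{equation}\label{eq:gamma}
\Gamma_k=1-\frac1e-\frac1k\left(\frac{H_{k+1}-1}{2}+\Big(1-\frac2e\Big)H_k\right).
\end{equation}

\begin{theorem}[Main theorem]\label{thm:main}
For every $k\ge2$ there is a randomized online algorithm that satisfies
$\E[\ALG]\ge\Gamma_k\cdot\OPT_k$ on every input. For $k\ge3$ we have
$\Gamma_k\ge1-\frac1e-\frac{\ln k}{k}$.
\end{theorem}

\begin{corollary}\label{cor:repeated}
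This algorithm is $\Gamma_k$-competitive on $k$-repeated inputs. It is also
$\Gamma_k$-competitive on inputs that have $k$ edge-disjoint maximum-weight matchings.
\end{corollary}

Some values of $\Gamma_k$, rounded down, are shown below.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$k$ & $120$ & $200$ & $500$ & $2000$ & $\infty$\\
\hline
$\Gamma_k$ & $0.602$ & $0.612$ & $0.622$ & $0.629$ & $1-1/e$\\
\hline
\end{tabular}
\end{center}

\subsection{Negative results}\label{sec:negative-overview}

The classical upper bounds survive repetition, so the constant $1-1/e$ in
Corollary~\ref{cor:repeated} is the best possible.

\begin{lemma}\label{lem:negative}
Fix any $k$. On unweighted $k$-repeated inputs, no deterministic algorithm has
competitive ratio above $1/2$, and no randomized algorithm has competitive ratio above
$1-1/e$.
\end{lemma}

Our method needs many distinct candidates per step. The relay arranges all elements in
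one fixed order, and the first and last elements of that order win independently
across steps (Remark~\ref{rem:ends}). They therefore gain nothing over independent
rounding. This costs little when there are many candidates. A general input may offer
only a few useful candidates at each step, and then the two ends are a constant
fraction of them.

\section{Constructing the relay: Algorithm overview}\label{sec:overview}

The relay draws one uniformly random order of the elements and keeps it for the whole
run. At each step, the arrival is passed along the candidates in this order until one
of them claims it. A candidate with $s$ candidates after it should claim with
probability $1/(s+1)$, since this makes all $k$ candidates equally likely to win.

A candidate would like to claim when the weight that it holds is low. It must also
avoid revealing this weight to the elements after it. All that they receive from it is
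one bit per step, namely whether the arrival was passed on. We call this bit its
\emph{message}. Each element $i$ therefore maintains the conditional distribution
$\bmu_i$ of its own weight given its past messages. It claims when its true weight lies
in the lowest $1/(s+1)$ quantile of $\bmu_i$.

Two facts make this rule work.
\begin{enumerate}
\item The next message has the same distribution whatever the past messages were. So an
element that receives independent bits sends independent bits, and independence
propagates down the order.
\item When the arrival is not passed on, the later elements cannot tell whether $i$ or
an earlier candidate took it. So the messages reveal little about the weight of $i$,
and $\bmu_i$ stays close to the distribution that perfect rounding would give.
\end{enumerate}

Figure~\ref{fig:relay} gives the pseudocode. For a finitely supported distribution
$\mu$ on $[0,\infty)$, its quantile function is
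$Q_\mu(u)=\min\{x:\mu([0,x])\ge u\}$ for $u\in(0,1]$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
$\textsc{Relay}_k$
\begin{enumerate}
\item \textbf{Initialization:} Draw a uniformly random order $\bpi$ of the elements.
For each element $i$, set $\bW_i=0$ and let $\bmu_i$ be the point mass at $0$.
\item Upon receiving a set $A_j$ of $k$ elements and weights $(w_{ij})_{i\in A_j}$,
list $A_j$ in the order $\bpi$. For a candidate $i$, let $r\in\{1,\dots,k\}$ be its
\emph{rank} in this list and let $s=k-r$.
\begin{enumerate}
\item \textbf{Claim:} Using its own fresh randomness, each candidate $i$ draws $\bU_i$
uniformly from the interval
$\big(\bmu_i([0,\bW_i)),\ \bmu_i([0,\bW_i])\big]$.
It \emph{claims} if $\bU_i\le\frac1{s+1}$.
\item \textbf{Choose a winner:} The first candidate that claims is the winner. (The last
candidate always claims.) The winner $i$ sets $\bW_i\leftarrow\max(\bW_i,w_{ij})$.
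\item \textbf{Update:} For each candidate $i$, let
\begin{align*}
\mu^{\mathrm{lo}}&=\text{the law of }\max(w_{ij},Q_{\bmu_i}(\bV))
\text{ for $\bV$ uniform on }\big(0,\tfrac1{s+1}\big],\\
\mu^{\mathrm{hi}}&=\text{the law of }Q_{\bmu_i}(\bV)
\text{ for $\bV$ uniform on }\big(\tfrac1{s+1},1\big]\quad(\text{if }s\ge1).
\end{align*}
If the winner comes after $i$, set $\bmu_i\leftarrow\mu^{\mathrm{hi}}$.
Otherwise set $\bmu_i\leftarrow\frac{r-1}{r}\,\bmu_i+\frac1r\,\mu^{\mathrm{lo}}$.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\caption{The relay. In the last line, $\bmu_i$ receives the same update whether $i$ or
an earlier candidate won. The winner takes the arrival even if it already holds a
larger weight.}
\label{fig:relay}
\end{figure}

\section{Organization of the remainder of this paper}

Section~\ref{sec:comparison} discusses the closest earlier work, and
Section~\ref{sec:prelim} collects notation. Section~\ref{sec:independence} proves that
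the messages of the relay are independent. Section~\ref{sec:matching} uses this to
prove Theorem~\ref{thm:main} and Corollary~\ref{cor:repeated}.
Sections~\ref{sec:ocs-proof} and~\ref{sec:negative} prove Theorem~\ref{thm:ocs} and
Lemma~\ref{lem:negative}.

\section{Comparison to the closest work}\label{sec:comparison}

\subsection{Selectors for edge-weighted matching}

We take the split into a deterministic part and a multiway selector from Blanc and
Charikar \cite{BC21}. Their algorithm, the first version of \cite{FH26}, and the
exponential clocks of Huang, Patton, Yang and Zhao \cite{HPYZ26} all control an
element's competitors through negative association of scores that ignore the outcomes.
We use the outcomes, and control the competitors through exact independence. Those
results hold on all inputs, which ours does not. For the revised version of
\cite{FH26} we compare only with its stated ratio of $0.6$. We make no claim about how
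that algorithm behaves on repeated inputs.

\subsection{Other sources}

Lemma~\ref{lem:one} is modelled on Burke's theorem \cite{Bur56}, by which a stationary
$M/M/1$ queue turns Poisson arrivals into Poisson departures. Lemma~\ref{lem:all} is
the corresponding argument for queues in series.

Cohen and Wajc \cite{CW18} match a $1-O(\sqrt{\log k/k})$ fraction of the vertices of a
$k$-regular bipartite graph online, and show that the loss must be
$\Omega(1/\sqrt k)$. The case $t=k$ of Theorem~\ref{thm:ocs} gives a guarantee of the
same order for every window of $k$ appearances, not only for the first. Their lower
bound shows that our error term is optimal up to a factor of $O(\sqrt{\log k})$.

Cheng \cite{Che26} recently obtained the ratio $1-1/e$ for unit-capacity reusable
resources, another problem in which a vertex must be matched repeatedly. That work also
manages the information created by lost comparisons. We do not use its results.

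\section{Preliminaries}\label{sec:prelim}

Random objects are in boldface. We write $\chi(y)=e^y-1-y$.

\begin{fact}\label{fact:chi}
The function $\chi$ satisfies the following.
\begin{enumerate}
\item $\chi(y)\le y^2/2$ for $y\le0$, and $\chi(y)\le e^y\,y^2/2$ for $y\ge0$.
\item $\chi(y/r)\le\chi(y)/r^2$ for $y\ge0$ and $r\ge1$.
\item $\chi(y)\le0.6\,y^2$ for $0\le y\le1/2$.
\end{enumerate}
\end{fact}

The first item is Taylor's theorem. The other two hold because $\chi(y)/y^2$ increases
for $y>0$ and $4\chi(1/2)<0.6$.

\begin{fact}\label{fact:quantile}
Let $\bW$ have a finitely supported law $\mu$ on $[0,\infty)$. Given $\bW$, let $\bU$ be
uniform on $\big(\mu([0,\bW)),\mu([0,\bW])\big]$. Then $\bU$ is uniform on $(0,1]$ and
$\bW=Q_\mu(\bU)$. Moreover, $\bW<\theta$ if and only if $\bU\le\mu([0,\theta))$.
\end{fact}

This holds because the intervals that belong to the atoms of $\mu$ partition $(0,1]$ in
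increasing order, and each has length equal to the mass of its atom.

\section{The messages of the relay are independent}\label{sec:independence}

Throughout this section we fix the sets $A_j$ and the weights, and we condition on the
order $\bpi$. All ranks are then fixed. For $i\in A_j$, define two bits:
\[
\bX_{ij}=\mathbf 1[\text{no candidate before $i$ claims at step $j$}],\qquad
\bY_{ij}=\bX_{ij}\cdot\mathbf 1[\text{$i$ does not claim at step $j$}].
\]
We call $\bX_{ij}$ the \emph{input} of $i$ and $\bY_{ij}$ its \emph{message}. The winner
comes after $i$ exactly when $\bY_{ij}=1$. Hence $\bmu_i$ is a function of the past
messages of $i$. The whole trajectory of $i$ is a function of its inputs and its own
random bits.

We begin with a single element.

\begin{lemma}\label{lem:one}
Fix an element $i$, and let $s_j$ be the number of candidates after $i$ at step $j$.
Suppose that the inputs $(\bX_{ij})_{j:\,i\in A_j}$ are mutually independent, are
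independent of the random bits of $i$, and satisfy $\Pr[\bX_{ij}=1]=(s_j+1)/k$. Then:
\begin{enumerate}
\item The messages $(\bY_{ij})_{j:\,i\in A_j}$ are mutually independent, and
$\Pr[\bY_{ij}=1]=s_j/k$.
\item After every step, $\bmu_i$ is the conditional law of $\bW_i$ given the messages
of $i$ so far.
\item The element $i$ wins each step in which it is a candidate with probability $1/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the steps in which $i$ is a candidate. The second claim is true
initially. Consider a step $j$, write $s=s_j$ and $r=k-s$, and condition on the earlier
messages of $i$. This fixes $\bmu_i=\mu$, and $\bW_i$ has law $\mu$ by the inductive
hypothesis. By Fact~\ref{fact:quantile}, $\bU_i$ is uniform on $(0,1]$ and
$\bW_i=Q_\mu(\bU_i)$.

The earlier messages and $\bU_i$ are functions of the earlier inputs and the random
bits of $i$. So, under the conditioning, $\bX_{ij}$ is independent of $\bU_i$ and still
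has mean $(s+1)/k$. There are three cases.
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
Case & Probability & $\bY_{ij}$ & Law of the new $\bW_i$\\
\hline
$\bX_{ij}=0$ & $(r-1)/k$ & $0$ & $\mu$\\
$\bX_{ij}=1$ and $\bU_i\le1/(s+1)$ & $1/k$ & $0$ & $\mu^{\mathrm{lo}}$\\
$\bX_{ij}=1$ and $\bU_i>1/(s+1)$ & $s/k$ & $1$ & $\mu^{\mathrm{hi}}$\\
\hline
\end{tabular}
\end{center}
The conditional probability that $\bY_{ij}=1$ is $s/k$, whatever the earlier messages
were. This gives the first claim. Given $\bY_{ij}=1$, the new weight has law
$\mu^{\mathrm{hi}}$. Given $\bY_{ij}=0$, it has law
$\frac{r-1}{r}\mu+\frac1r\mu^{\mathrm{lo}}$. These are the updates of
Figure~\ref{fig:relay}, which gives the second claim. Finally, $i$ wins exactly in the
middle case.
\end{proof}

\begin{lemma}\label{lem:all}
The hypothesis of Lemma~\ref{lem:one}, and hence its conclusion, holds for every
element.
\end{lemma}

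\begin{proof}
Let $\bZ^{(\ell)}_j$ indicate that none of the first $\ell$ elements of $\bpi$ wins
step $j$. We prove the following by induction on $\ell$.
\begin{quote}
The vector $\bZ^{(\ell)}$ is a function of the random bits of the first $\ell$
elements. Its coordinates are mutually independent. The mean of $\bZ^{(\ell)}_j$ is the
fraction of $A_j$ that lies outside the first $\ell$ elements.
\end{quote}
This is clear for $\ell=0$, where every coordinate equals $1$.

Suppose it holds for $\ell$, and let $i$ be the next element. The inputs of $i$ are the
coordinates $\bZ^{(\ell)}_j$ with $i\in A_j$, so they satisfy the hypothesis of
Lemma~\ref{lem:one}. The vector $\bZ^{(\ell+1)}$ is obtained by replacing these
coordinates with the messages of $i$. By Lemma~\ref{lem:one}, the messages are
independent and have the required means. They are functions of the replaced coordinates
and the random bits of $i$, so they are also independent of the unchanged coordinates.
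This completes the induction.
\end{proof}

\begin{remark}\label{rem:ends}
The first element of $\bpi$ wins exactly when its message is $0$. The last element
wins exactly when its input is $1$. So each of them wins independently across steps.
\end{remark}

The rest of the paper uses only the following description of one weight level. For
$\theta>0$, let
\[
\bb_i(\theta)=\bmu_i([0,\theta)).
\]
By Lemmas~\ref{lem:one} and~\ref{lem:all}, $\Pr[\bW_i<\theta]=\E[\bb_i(\theta)]$ after
every step.

\begin{lemma}[One step at one level]\label{lem:step}
Let $i\in A_j$ have rank $r$, and let $s=k-r$. Condition on $\bpi$ and on the earlier
messages of $i$, and let $b$ be the value of $\bb_i(\theta)$ before step $j$. Put
\[
c=\min\{1,(s+1)b\},\qquad d=c-b,\qquad y=d/s\quad(\text{with }y=0\text{ if }s=0).
\]
Then the value $\bb'$ of $\bb_i(\theta)$ after step $j$ is
\[
\bb'=\begin{cases}
b-y&\text{with probability }s/k,\\
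b-b/r&\text{with probability }r/k,\text{ if }\theta\le w_{ij},\\
b+d/r&\text{with probability }r/k,\text{ if }\theta>w_{ij}.
\end{cases}
\]
Moreover,
\begin{equation}\label{eq:ranges}
d=sy,\qquad 0\le y\le b,\qquad y\le d\le1-b,\qquad y\le\frac1{s+1}.
\end{equation}
In particular, $\E[\bb']=b-c/k$ if $\theta\le w_{ij}$, and $\E[\bb']=b$ if
$\theta>w_{ij}$.
\end{lemma}

\begin{proof}
The message is $1$ with probability $s/k$. For $s\ge1$, Fact~\ref{fact:quantile} gives
\[
\mu^{\mathrm{hi}}([0,\theta))=\frac{(s+1)b-c}{s}=b-y.
\]
Similarly, $\mu^{\mathrm{lo}}([0,\theta))$ equals $0$ if $\theta\le w_{ij}$, and equals
$c$ otherwise. Substituting these into the update rule gives the formula for $\bb'$.

For \eqref{eq:ranges}, note that $d=\min\{1-b,sb\}$. This gives the first three
relations. They imply $(s+1)y=y+d\le1$, which is the fourth.
\end{proof}

\section{From the relay to a matching algorithm}\label{sec:matching}

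\subsection{Prices and offers}

We add $k$ dummy offline vertices, all of whose edges have weight zero. An arrival
assigned to a dummy is discarded. Define the \emph{price} of $i$ after step $j$ by
\begin{equation}\label{eq:price}
\alpha_i^{(j)}=\int_0^\infty\E\big[e^{-\bb_i(\theta)}-e^{-1}\big]\,d\theta ,
\end{equation}
where $\bb_i(\theta)$ is taken after step $j$. The expectation is over all the
randomness of the relay, including the order. The integrand is nonnegative and vanishes
for $\theta$ above the largest weight seen so far. In particular, $\alpha_i^{(0)}=0$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
$\textsc{MatchByRelay}_k$

\medskip
Start $\textsc{Relay}_k$ on $L$ and the dummies. When $j$ arrives:
\begin{enumerate}
\item \textbf{Offers:} For each $i\in L$, compute
$o_{ij}=\Gamma_k\,w_{ij}-\alpha_i^{(j-1)}$.
\item \textbf{Candidates:} Let $A_j$ consist of the $k$ vertices with the largest
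positive offers. If fewer than $k$ offers are positive, fill $A_j$ with dummies. Break
ties by a fixed rule.
\item \textbf{Match:} Pass $A_j$ and its weights to the relay, and assign $j$ to the
winner.
\end{enumerate}
\end{minipage}}
\caption{The matching algorithm.}\label{fig:match}
\end{figure}

The algorithm is shown in Figure~\ref{fig:match}. By induction on $j$, the prices and
the sets $A_j$ are deterministic functions of the first $j$ arrivals. Hence
Section~\ref{sec:independence} applies, and \emph{the rank of each $i\in A_j$ is uniform
on $\{1,\dots,k\}$}.

Let $\bW_i^{(j)}$ be the weight that $i$ holds after step $j$, and define the
\emph{surplus} of $i$ by $S_i^{(j)}=\E[\bW_i^{(j)}]-\alpha_i^{(j)}$. Since
$\E[\bW_i]=\int_0^\infty(1-\E[\bb_i(\theta)])\,d\theta$, we have
\begin{equation}\label{eq:surplus}
S_i^{(j)}=\int_0^\infty\E\big[\sigma(\bb_i(\theta))\big]\,d\theta,
\qquad\text{where }\sigma(b)=1-b-e^{-b}+e^{-1}.
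\end{equation}
We will show that the surplus of each candidate grows by at least $1/k$ times its
offer.

\subsection{The change in surplus at one level}

The next two lemmas use the notation and the conditioning of Lemma~\ref{lem:step}. Let
\[
\delta_r=\frac{1}{2(k-r+2)}+\frac{1-2/e}{r}.
\]
By \eqref{eq:gamma},
\begin{equation}\label{eq:average}
\Gamma_k=1-\frac1e-\frac1k\sum_{r=1}^k\delta_r .
\end{equation}

\begin{lemma}[Levels that the edge reaches]\label{lem:heavy}
If $\theta\le w_{ij}$, then
\[
k\,\E[\sigma(\bb')-\sigma(b)]\ge\Big(1-\frac1e-\delta_r\Big)-\big(e^{-b}-e^{-1}\big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:step} and the identity $sy+b=c$,
\begin{align*}
k\,\E[\sigma(\bb')-\sigma(b)]
&=c-e^{-b}\big[s(e^{y}-1)+r(e^{b/r}-1)\big]\\
&=c\,(1-e^{-b})-e^{-b}s\,\chi(y)-e^{-b}r\,\chi(b/r).
\end{align*}
The right side of the lemma equals $1-e^{-b}-\delta_r$. So it suffices to prove the two
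bounds
\begin{align}
(1-c)(1-e^{-b})+e^{-b}s\,\chi(y)&\le\frac1{2(s+2)},\label{eq:late}\\
e^{-b}r\,\chi(b/r)&\le\frac{1-2/e}{r}.\label{eq:early}
\end{align}

Since $0\le y\le b$, Fact~\ref{fact:chi} gives $e^{-b}\chi(y)\le y^2/2$. Also
$1-e^{-b}\le b$. Hence the left side of \eqref{eq:late} is at most $(1-c)b+sy^2/2$. If
$c=(s+1)b$, this quantity is at most
\[
\big(1-(s+1)b\big)b+\frac{sb^2}{2}=b-\frac{(s+2)b^2}{2}\le\frac1{2(s+2)}.
\]
Otherwise $c=1$, and by \eqref{eq:ranges} it is at most
$\frac{s}{2(s+1)^2}\le\frac1{2(s+2)}$. This proves \eqref{eq:late}.

By Fact~\ref{fact:chi}, the left side of \eqref{eq:early} is at most
$e^{-b}\chi(b)/r=\big(1-(1+b)e^{-b}\big)/r$. The numerator increases with $b$ and
equals $1-2/e$ at $b=1$. This proves \eqref{eq:early}.
\end{proof}

At a level above $w_{ij}$, the step gains nothing. It still reveals some information,
which raises the price. The next lemma shows that the increase is at most $1/k$ times
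the current price of that level, at every rank.

\begin{lemma}[Levels above the edge]\label{lem:light}
If $\theta>w_{ij}$, then
\[
k\,\E[\sigma(\bb')-\sigma(b)]\ge-\big(e^{-b}-e^{-1}\big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:step} and the identity $sy=d$,
\[
k\,\E[\sigma(\bb')-\sigma(b)]=-e^{-b}\big[s\,\chi(y)+r\,\chi(-d/r)\big].
\]
By \eqref{eq:ranges} we have $y\le d$ and $y+d\le1$, so $y\le1/2$.
Fact~\ref{fact:chi} now gives
\[
s\,\chi(y)+r\,\chi(-d/r)\le0.6\,sy^2+\frac{d^2}{2r}
\le d\,(0.6\,y+0.5\,d)\le0.6\,d\le0.6\,(1-b).
\]
By concavity, $1-e^{-x}\ge(1-1/e)x\ge0.6\,x$ for $x\in[0,1]$. So the bracket is at most
$1-e^{-(1-b)}$. Multiplying by $e^{-b}$ gives $e^{-b}-e^{-1}$, as required.
\end{proof}

\subsection{The change in surplus at one vertex}

\begin{lemma}\label{lem:vertex}
For every $i\in L$, the price $\alpha_i^{(j)}$ is nondecreasing in $j$. If
$i\notin A_j$, then $S_i^{(j)}=S_i^{(j-1)}$. If $i\in A_j$, then
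\[
S_i^{(j)}-S_i^{(j-1)}\ge\frac{o_{ij}}{k}.
\]
\end{lemma}

\begin{proof}
If $i\notin A_j$, the state of $i$ does not change, so assume $i\in A_j$.
Lemma~\ref{lem:step} gives $\E[\bb']\le b$ at every level. By Jensen's inequality,
$\E[e^{-\bb'}]\ge e^{-b}$. Hence the price does not decrease.

Next, average Lemmas~\ref{lem:heavy} and~\ref{lem:light} over the order and the earlier
messages. The rank may be correlated with $b$. This does not matter, because the lower
bounds are sums of a term that depends only on the rank and a term that depends only on
$b$. The rank is uniform, so by \eqref{eq:average} the mean of $1-1/e-\delta_r$ is
$\Gamma_k$. Integrating over $\theta$ and using \eqref{eq:price} and
\eqref{eq:surplus}, we obtain
\[
k\big(S_i^{(j)}-S_i^{(j-1)}\big)
\ge\int_0^{w_{ij}}\Gamma_k\,d\theta-\alpha_i^{(j-1)}=o_{ij}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:repeated}}

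\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ attain $\OPT_k$. For each $j$, the numbers $x_{ij}$ lie in $[0,1/k]$ and sum to
at most one. The set $A_j\cap L$ consists of the $k$ largest positive offers, or of all
positive offers if there are fewer than $k$. Therefore
\[
\sum_{i\in L}x_{ij}\,o_{ij}\le\frac1k\sum_{i\in A_j\cap L}o_{ij}.
\]
We combine this with Lemma~\ref{lem:vertex}, the constraint $\sum_jx_{ij}\le1$, and
$S_i^{(0)}=0$:
\begin{align*}
\Gamma_k\sum_{i,j}w_{ij}x_{ij}
&=\sum_{i,j}x_{ij}\,\alpha_i^{(j-1)}+\sum_{i,j}x_{ij}\,o_{ij}\\
&\le\sum_{i\in L}\alpha_i^{(n)}+\frac1k\sum_j\sum_{i\in A_j\cap L}o_{ij}\\
&\le\sum_{i\in L}\big(\alpha_i^{(n)}+S_i^{(n)}\big)
=\sum_{i\in L}\E[\bW_i^{(n)}]=\E[\ALG].
\end{align*}

It remains to show that $D_k=\frac12(H_{k+1}-1)+(1-\frac2e)H_k$ is at most $\ln k$ for
$k\ge3$. We have $D_3<1.03<\ln3$, and
\[
D_{k+1}-D_k=\frac1{2(k+2)}+\frac{1-2/e}{k+1}\le\frac1{k+1}\le\ln\frac{k+1}{k}.\qedhere
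\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:repeated}]
It is enough to show that $\OPT_k\ge\OPT$ in both cases.

For a $k$-repeated input, group the online vertices into classes with equal weight
vectors, and take a maximum matching. If $i$ is matched into the class $C$, set
$x_{ij}=1/|C|\le1/k$ for every $j\in C$. Set all other entries to zero. Each offline
vertex has total at most one. So does each online vertex, because at most $|C|$ offline
vertices are matched into $C$. The weight of $x$ is $\OPT$.

If there are $k$ edge-disjoint maximum-weight matchings, let $x$ be their average.
\end{proof}

\begin{remark}[Running time]
The prices can be estimated by sampling. Let $M$ be the largest weight with which $i$
has been a candidate. The integral in \eqref{eq:price} is the mean of a random variable
with values in $[0,M]$. This mean is at least $M/(ek)$, since
$\E[\bb_i(\theta)]\le1-1/k$ for $\theta\le M$ and $e^{-b}-e^{-1}\ge(1-b)/e$. One sample
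requires only a fresh order and the independent messages of $i$.

So, for any $\eta\in(0,1)$, polynomially many samples give estimates in
$[\alpha_i^{(j)},(1+\eta)\alpha_i^{(j)}]$ for all $i$ and $j$, with probability at
least $1-\eta$. The samples are independent of the actual run, so we may condition on
them. Using the estimates only lowers the offers, and the proof above then loses a
factor of $1+\eta$. This gives a polynomial-time algorithm with guarantee
$\frac{1-\eta}{1+\eta}\,\Gamma_k\cdot\OPT_k$.
\end{remark}

\section{Proof of Theorem~\ref{thm:ocs}}\label{sec:ocs-proof}

Run $\textsc{Relay}_k$ with the weights $w_{ij}=j$, so that $\bW_i$ is the last step
that $i$ won. By Lemmas~\ref{lem:one} and~\ref{lem:all}, each candidate wins with
probability $1/k$.

Fix $i$ and an interval of steps that begins at step $\theta$. Let $\bb_\ell$ be the
value of $\bb_i(\theta)$ after the $\ell$-th appearance of $i$ in the interval. Then
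$\bb_0=1$, and the probability that we must bound is $\E[\bb_t]$. This probability is
nonincreasing in $t$, so we may assume $t\le k$. Every step of the interval has
$\theta\le w_{ij}$.

Let $\bv_\ell=\bb_\ell-(1-\ell/k)$, so that $\bv_0=0$ and $(\bv_\ell)_+\le\bb_\ell$ for
$\ell\le k$. Let $\bxi=\bv_{\ell+1}-\bv_\ell$. Condition on the order and the earlier
messages of $i$, and use the notation of Lemma~\ref{lem:step}. Then
\[
\E[\bxi]=\frac{1-c}{k},\qquad
\E[\bxi^2]=\frac1k\Big(sy^2+\frac{b^2}{r}\Big)+\frac{1-2c}{k^2}
\le\frac1k\Big(\frac1{s+1}+\frac1r+\frac1k\Big).
\]
Also $b(1-c)=b\,(1-(s+1)b)_+\le\frac1{4(s+1)}$. For all real $v$ and $\xi$ we have
$(v+\xi)_+^2\le(v)_+^2+2(v)_+\xi+\xi^2$. Therefore
\[
\E\big[(\bv_{\ell+1})_+^2\big]-(\bv_\ell)_+^2
\le\frac1k\Big(\frac3{2(s+1)}+\frac1r+\frac1k\Big).
\]
The right side depends only on the rank, which is uniform. Its mean is
$(\frac52H_k+1)/k^2\le4H_k/k^2$. Summing over $t\le k$ appearances gives
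$\E[(\bv_t)_+^2]\le4H_k/k$. By the Cauchy--Schwarz inequality,
\[
\E[\bb_t]\le1-\frac tk+\E[(\bv_t)_+]\le1-\frac tk+2\sqrt{\frac{H_k}{k}}.
\]
This proves the theorem.\qed

\section{Proof of Lemma~\ref{lem:negative}}\label{sec:negative}

Both constructions are those of \cite{KVV90}, with each online vertex replaced by $k$
copies.

For a deterministic algorithm, take $2k$ offline vertices and send $k$ arrivals that
are adjacent to all of them. Choose a set $T$ of $k$ offline vertices that contains
every vertex used so far, and send $k$ arrivals that are adjacent exactly to $T$. The
algorithm covers at most $k$ vertices, while $\OPT=2k$.

For randomized algorithms, partition $Nk$ offline vertices uniformly at random into
groups $G_1,\dots,G_N$ of size $k$. For $t=1,\dots,N$, send a batch of $k$ arrivals
that are adjacent to $G_t\cup\dots\cup G_N$. The input is $k$-repeated and has
$\OPT=Nk$.

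Given everything revealed up to batch $t$, the groups $G_t,\dots,G_N$ form a uniformly
random partition of the neighborhood of that batch. So for each $u\ge t$, any algorithm
matches at most $k/(N-t+1)$ arrivals of batch $t$ into $G_u$ in expectation. Hence
\[
\frac{\E[\ALG]}{\OPT}\le\frac1N\sum_{u=1}^N
\min\Big\{1,\sum_{t=1}^u\frac1{N-t+1}\Big\}
\le\frac1N+\int_0^1\min\Big\{1,\ln\frac1{1-z}\Big\}\,dz=\frac1N+1-\frac1e.
\]
Some fixed partition does no better than this average, and $N$ is arbitrary.\qed

\end{document}
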